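\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\para}{\par\medskip\refstepcounter{subsection}\noindent\textbf{(\thesubsection)}\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\Md}{\mathcal M^{\det}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\Fr}{\mathsf F}
\newcommand{\Ve}{\mathsf V}
\newcommand{\Mb}{\overline M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\defect}{def}

\begin{document}
\begin{center}
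\Large\scshape The Grothendieck conjecture for Shimura varieties\\ of type C at ramified primes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Newton strata in the moduli spaces of separably polarized abelian varieties with multiplication by a totally real field or by a totally indefinite quaternion algebra. The characteristic $p$ is arbitrary. We determine exactly when the strong Grothendieck conjecture on the closures of these strata is true. It holds whenever the algebra splits above $p$, however ramified its centre is. At a place where the algebra does not split, it survives only in the smallest possible rank and for residue degree at most two. We also remove the hypothesis on $p$ from C.-F.~Yu's deformation theorem for points of $a$-number at most one.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a totally real field $F$. Let $B$ be $F$ itself or a totally indefinite quaternion division algebra over $F$. Choose a positive involution $*$ of $B$ and a $*$-stable order $O_B$ which is maximal at $p$. For $n\ge1$, let $\M$ be the moduli stack over $\overline\F_p$ of abelian $O_B$-varieties with a compatible polarization of degree prime to $p$. Their dimension is $n[F:\Q]$ if $B=F$ and $2n[F:\Q]$ otherwise. This is the type C family studied by Yu \cite{Yu}. We write $\Md$ for the open and closed substack whose geometric points satisfy Kottwitz's determinant condition.

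The $p$-divisible group of a point $u\in\M$ is a product of components $H_v$, indexed by the places $v\mid p$ of $F$. Let $NP(u)$ be the tuple of their Newton polygons. A tuple $\beta=(\beta_v)$ is \emph{admissible} if it comes from a quasi-polarized $p$-divisible $O_B\otimes\Z_p$-group whose components have the same heights as the $H_v$. We write $\M_\beta$ for the Newton stratum, and $\beta'\le\beta$ if each $\beta'_v$ lies on or below $\beta_v$. We are interested in the following property of a point $u$:
\begin{center}
(G)\quad $u$ lies in the closure of $\M_\beta$ for every admissible $\beta\le NP(u)$.
\end{center}
The \emph{strong Grothendieck conjecture} is the assertion that (G) holds everywhere; cf.\ \cite[Section 7]{Ra}.

Oort \cite{Oo1,Oo2} proved the conjecture for $B=\Q$. Under the assumption that $F$ is unramified at $p$ and $B$ splits above $p$, Yu \cite[Theorem 1.2]{Yu} proved (G) on the dense open set where every $H_v$ has $a$-number at most one. Hamacher \cite{Ha} later proved the full conjecture for unramified PEL data. With parahoric level structure it can fail \cite[Remarks 3.6]{HR}. For $F=\Q$, $n=2$ and $B$ ramified at $p$, the supersingular locus was described by Oki \cite{Ok} and Wang \cite{Wa}.

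We decide the conjecture for all $B$, $n$ and $p$. Call $v\mid p$ \emph{nonsplit} if $B_v$ is a quaternion division algebra, and \emph{split} otherwise. When $B\ne F$ we have $b^*=\alpha\bar b\alpha^{-1}$, where $b\mapsto\bar b$ is the canonical involution and $\bar\alpha=-\alpha$. We call a nonsplit place \emph{odd} or \emph{even} according to the parity of the normalized valuation of $\alpha$ in $B_v$. This invariant also appears in Terakado--Xue--Yu \cite{TXY}. If there is no even place above $p$, then $\Md=\M$. If there is one, then $\Md$ is non-empty exactly when $n$ is even. Let $f_v$ be the residue degree of $v$.

\begin{thm}\label{A}
\textup{(1)} Property \textup{(G)} holds at every point of $\M$ if and only if every nonsplit place $v\mid p$ satisfies $f_v\le2$ and $n=1$.

\textup{(2)} Suppose that $\Md\ne\emptyset$. Then \textup{(G)} holds at every point of $\Md$ if and only if every nonsplit place $v\mid p$ satisfies
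\[ f_v\le 2\qquad\text{and}\qquad n=\begin{cases}1&\text{if $v$ is odd,}\\ 2&\text{if $v$ is even.}\end{cases} \]
\end{thm}

The ramification indices of $F$ play no role, and $p=2$ is allowed. At split places the proof adapts known methods, and the answer is the expected one. The substance of the theorem lies at the nonsplit places, where the group is not quasi-split. On any open set where (G) holds, the strata have the codimension given by a lattice point count (Proposition \ref{codim}). We do not determine their dimensions where (G) fails.

Yu's theorem, in contrast with the conjecture, remains true at every prime. Let $a_v(u)$ be the $a$-number of $H_v$ relative to $O_B$, as defined in (\ref{bar}). It is at most the usual $a$-number. Hence the open set
\[ U=\{u\in\M : a_v(u)\le1\text{ for all }v\mid p\} \]
contains the one considered by Yu.

\begin{thm}\label{B}
\textup{(1)} Property \textup{(G)} holds at every point of $U$.

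\textup{(2)} The set $U$ meets every Newton stratum if and only if every nonsplit place above $p$ has the same parity as $n$.

\textup{(3)} Suppose that $\Md\ne\emptyset$. Then \textup{(G)} holds on some dense open subset of $\Md$ if and only if every odd place $v\mid p$ satisfies $f_v\le2$ and $n=1$. In that case the subset can be chosen to meet every Newton stratum.
\end{thm}

The first assertion of (3) amounts to the density of the lowest stratum, for which He and Nie \cite{HN} give group-theoretic criteria under the axioms of \cite{HR}. Theorems \ref{A} and \ref{B} show that at even places the conjecture usually fails although the ordinary locus is dense. Its weak form needs no hypothesis at all.

\begin{thm}\label{C}
There are irreducible closed substacks $V_\beta\subset\M$, one for each admissible $\beta$, such that $V_\beta$ has generic Newton polygon $\beta$ and $V_\beta\subset V_{\beta'}$ whenever $\beta'\le\beta$. If $n$ is even or there is no even place above $p$, they can be chosen in $\Md$.
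\end{thm}

It follows that the conjecture holds for $\M$, or for $\Md$, exactly when the closure of each stratum is a union of strata. Combining Theorem \ref{C} with \cite[Theorem 1.1(2)]{Yu} also gives \cite[Theorem 1.4]{Yu} for all $p$. We shall need the following case.

\begin{cor}\label{D}
Every principally quasi-polarized $p$-divisible $O_B\otimes\Z_p$-group over $\overline\F_p$ whose components have the heights of the $H_v$ comes from a point of $\M$.
\end{cor}

Here is the plan of the paper. Section 2 translates Dieudonn\'e modules into chains of points in the building of $\Sp_{2n}$, and Section 3 turns families of chains into deformations. Section 4 extends the Cayley--Hamilton method of Oort and Yu to ramified primes. Section 5 proves the positive part of Theorem \ref{A}. The passage from a dimension bound to closure relations by purity follows Viehmann \cite[Lemma 5.12]{Vi} and Hamacher \cite{Ha}, and the use of He's virtual dimension in it follows Mili\'cevi\'c--Viehmann \cite{MV}. Section 6 constructs strata which are too large for the conjecture to hold, and completes the proofs.

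\section{Dieudonn\'e modules and chains}

Put $k=\overline\F_p$ and $W=W(k)$, with Frobenius $\sigma$. We fix a place $v\mid p$, with ring of integers $O$, uniformizer $\pi$, ramification index $e$ and residue degree $f$. Put $d=ef$, $q=p^f$ and $L=F_v\otimes_{W(\F_q)}W$. The field $L$ has ring of integers $O_L$, the valuation with $\ord\pi=1$, and the automorphism $\tau=1\otimes\sigma^f$.

\para\label{mod}
Let $(M,\Fr,\Ve)$ be the covariant Dieudonn\'e module of a principally quasi-polarized $p$-divisible $O_{B_v}$-group with the height of $H_v$. Its pairing is $\operatorname{Tr}(\partial^{-1}\psi)$, where $\partial$ generates the different of $F_v$ and $\psi$ is a perfect alternating $O\otimes W$-bilinear form. If $B\neq F$, the form $\psi(m,\alpha m')$ is symmetric with adjoint involution $b\mapsto\bar b$. We may rescale $\alpha$ by $F_v^\times$. We now define an alternating form $\la\,,\ra$.

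If $B=F$, take $\la\,,\ra=\psi$. If $O_{B_v}=M_2(O)$, then $\alpha$ normalizes this order and may be taken to be a unit. The form $\la m,m'\ra=\psi(m,\alpha\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)m')$ has transposition as adjoint involution, and by Morita equivalence we replace $M$ by $e_{11}M$. In these split cases put $\Pi=\pi$ and $\omega=0$. The action of $W(\F_q)$ grades $M$ by $\Z/f$.

If $v$ is nonsplit, write $O_{B_v}=O'[\Pi]$ with $O'/O$ unramified quadratic, $\Pi^2=\pi$ and $\Pi a=\bar a\Pi$ for $a\in O'$. Arrange that $\alpha\in\Pi^\omega O_{B_v}^\times$ with $\omega\in\{0,1\}$, and put $\la m,m'\ra=\psi(m,\alpha\Pi m')$. For this form $O'$ is self-adjoint, the adjoint of $\Pi$ is $-\Pi$, and the dual of $M$ is $\Pi^{-1-\omega}M$. The action of $W(\F_{q^2})$ grades $M$ by $\Z/2f$, and $\Pi$ has degree $f$.

We call such an object simply a \emph{module}. In all cases $N=M[1/p]$ is the orthogonal sum of its graded pieces $N^i$, and $N^0$ is a symplectic $L$-space of dimension $2n$. The operator $\Fr$ has degree $1$, and $\la\Fr m,\Fr m'\ra=p\la m,m'\ra^\sigma$.

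\para\label{bar}
Put $\Mb=M/\Pi M$, a $k$-space of dimension $2nf$, and define
\[ a_v=\dim_k\Mb/(\Fr\Mb+\Ve\Mb). \]
Reducing $\la m,\Pi^{-\omega}m'\ra$ modulo $\pi$ and summing the $f$ components gives a perfect pairing on $\Mb$. For it $\Fr$ and $\Ve$ are adjoint, so $\Fr\Mb$ and $\Ve\Mb$ are isotropic of the same dimension.

If $v$ is odd, $\Mb^i$ is dual to $\Mb^{i+f}$ and has dimension $n$. If $v$ is even, each $\Mb^i$ is symplectic, say of dimension $2r_i$, and $r_i+r_{i+f}=n$. Comparing discriminants shows that $(M/\Ve M)^i$ has dimension $ne$ if $v$ is split or odd, and $ne+r_i-r_{i+1}$ if $v$ is even. The determinant condition says that all these dimensions equal $ne$, and we then call $M$ \emph{balanced}. This is automatic unless $v$ is even, in which case it means that $r_i=n/2$ for all $i$.

\para\label{val}
A \emph{self-dual valuation} on $N^0$ is a function of the form
\[ x\Bigl(\sum c_j\varepsilon_j\Bigr)=\min_j(\ord c_j+\xi_j),\qquad \xi_{-j}=-\xi_j, \]
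for some symplectic basis $\varepsilon_{\pm1},\dots,\varepsilon_{\pm n}$, which is said to split $x$. Equivalently, $x$ is an additive norm for which the dual of the lattice $\{x\ge s\}$ is $\{x>-s-1\}$ for all $s$. These valuations are the points of the building of $\Sp_{2n}(L)$ \cite{BT}. The orbit of $x$ under this group is its \emph{type}. It is determined by the multiset of the $\xi_j$ modulo $\Z$.

Any two self-dual valuations $x,y$ are split by a common basis. If their coordinates are $\xi_j$ and $\eta_j$, then
\[ \|x-y\|:=\sup_{m\neq0}|x(m)-y(m)|=\max_j|\xi_j-\eta_j|. \]
In particular $x\ge y-s$ already implies $\|x-y\|\le s$. For a linear or $\tau$-linear similitude $g$ with multiplier $c$, we write $xg$ for the self-dual valuation $x\circ g-\frac12\ord c$.

\para\label{chain}
We attach the following data to a module, where $\Phi$ acts on $N^0$:
\[
\begin{array}{l|ccccc}
 &\Phi&\gamma&\kappa=\ord\gamma&\lambda=(d-\kappa)/2&\Gamma\\ \hline
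v\text{ split}&\Fr^f&q&d&0&\Z\\
v\text{ nonsplit}&\Pi^{-1}\Fr^f&-q/\pi&d-1&1/2&\frac\omega4+\frac12\Z
\end{array}
\]
The operator $\Phi$ is a $\tau$-linear similitude with multiplier $\gamma$. Define
\[ x(m)=\tfrac\omega4+\ord(\Pi)\max\{j:m\in\Pi^jM\}\quad(m\in N),\qquad x_i(m)=x(\Fr^im)-\tfrac{ie}2\quad(m\in N^0). \]
By (\ref{mod}), $x_i$ is self-dual with values in $\Gamma-ie/2$, and $x_{i+f}=x_i\Phi$. The inclusions $pM\subset\Fr M\subset M$ say that $\|x_i-x_{i-1}\|\le e/2$ for all $i$.

Accordingly, a \emph{chain} $(\Phi;x_0,\dots,x_{f-1})$ consists of a $\tau$-linear similitude with multiplier $\gamma$ and self-dual valuations $x_i$ with values in $\Gamma-ie/2$, such that
\[ \|x_i-x_{i-1}\|\le e/2\quad(1\le i\le f),\qquad\text{where }x_f:=x_0\Phi. \]
Chains are equivalent to modules. To go back, put $N^i=\sigma^{i*}N^0$ for $0\le i<f$, and in the nonsplit case add copies $N^{i+f}=\Pi N^i$. The formulas above then determine $\Fr$, the form and $x$, and $M=\{x\ge\omega/4\}$. For even $v$, the module is balanced if and only if every $x_i$ has exactly $n/2$ integers among its coordinates $\xi_1,\dots,\xi_n$. We call such valuations balanced too.

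For $0\ne m\in N$, let $[m]\in\Mb$ be the class of the unique $\Pi^jm$ lying in $M\setminus\Pi M$. If $(\varepsilon_j)$ splits $x_i$, the $[\Fr^i\varepsilon_j]$ form a basis of the part of $\Mb$ of degree $\equiv i\pmod f$. Up to non-zero scalars,
\begin{equation}\label{lead}
\begin{aligned}
\Fr[\Fr^im]&=[\Fr^{i+1}m]&&\text{if }x_{i+1}(m)=x_i(m)-e/2,\\
\Ve[\Fr^{i+1}m]&=[\Fr^im]&&\text{if }x_{i+1}(m)=x_i(m)+e/2.
\end{aligned}
\end{equation}

\para\label{poly}
The slopes of $\Phi$ are $\kappa/2\pm\nu_j$ with $d/2\ge\nu_1\ge\dots\ge\nu_n\ge0$, and those of the $p$-divisible group are $1/2\pm\nu_j/d$. We record them in the concave piecewise linear function $P$ on $[0,n]$ with $P(j)=\nu_1+\dots+\nu_j$, which we call the \emph{polygon} of the module. \emph{A lower Newton polygon corresponds to a larger $P$.} The vertices of $P$ are the points $(j,P(j))$ with $\nu_j>\nu_{j+1}$, where $\nu_{n+1}=0$. By the Dieudonn\'e--Manin classification they lie in
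\[ \Sigma=\{(j,y):\ j=1,\dots,n,\quad y\in j\kappa/2+\Z,\quad 0<y\le jd/2\}. \]
The \emph{hull} of a set of points is the least concave non-decreasing function which vanishes at $0$ and lies on or above the set. Let $\PP$ be the set of hulls of subsets of $\Sigma$. The definition of $P$ does not use that the quasi-polarization is principal, so admissible polygons belong to $\PP$. The converse follows from Propositions \ref{defo} and \ref{exist} below. For $P\in\PP$, let $\Sigma(P)$ be the set of points of $\Sigma$ on or below $P$, and put
\[ c(P)=|\Sigma\setminus\Sigma(P)|,\qquad c(\beta)=\sum_{v\mid p}c(P_v), \]
where $P_v$ corresponds to $\beta_v$. For example, $c(0)$ is $\sum_{j=1}^n\lceil jd/2\rceil$ if $v$ is split, and $\sum_{j=1}^n\lfloor jd/2\rfloor$ if not.

\begin{lemma}\label{comb}
If $P<P'$ in $\PP$, one can pass from $P'$ to $P$ through elements $P''$ of $\PP$, at each step deleting from $\Sigma(P'')$ a single point, which is a vertex of $P''$.
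\end{lemma}

\begin{proof}
Some vertex $z$ of $P'$ lies strictly above $P$. The hull of $\Sigma(P')\setminus\{z\}$ is at least $P$, and it passes strictly below $z$ because $z$ is a vertex. Repeat.
\end{proof}

\para\label{pure}
We use Yang's purity theorem \cite[Theorem 1.1]{Ya}. Let $H$ be a $p$-divisible group over an integral noetherian $\F_p$-scheme $S$, and let $z$ be a break point of the generic Newton polygon. Then the locus where the Newton polygon does not pass through $z$ is empty or of pure codimension one.

The same holds if $S$ is the perfection of a $k$-variety. Indeed, the Newton polygons depend only on $H[p^j]$ for one large $j$. This truncation descends to a model of finite type, and over the completed local ring at a closed point it extends to a $p$-divisible group \cite[Th\'eor\`eme 4.4]{Il}.

\begin{prop}\label{codim}
Suppose that \textup{(G)} holds at all $k$-points of an open substack $\mathcal U\subset\M$. Then it holds at all points of $\mathcal U$, and every irreducible component of $\mathcal U\cap\M_\beta$ has codimension $c(\beta)$.
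\end{prop}

\begin{proof}
The first assertion holds because $k$-points are dense in each stratum. Let $\eta$ be a generic point of $\mathcal U\cap\M_\beta$. By (G) and Lemma \ref{comb}, there is a sequence of $c(\beta)$ successive proper generalizations of $\eta$. Conversely, start from any irreducible component of $\M$ containing $\eta$. As long as the generic polygon is not $\beta$, choose a vertex of it lying above some $P_v$. By (\ref{pure}), pass to an irreducible divisor containing $\eta$ on which that vertex is lost. We reach the closure of $\eta$ in at most $c(\beta)$ steps.
\end{proof}

\section{Construction of deformations}

Deformations of $p$-divisible groups will always carry the $O_B$-action and the quasi-polarization. By the Serre--Tate theorem and Grothendieck's existence theorem, deformations of all the $H_v$ over a power series ring over $k$ define a map from its spectrum to $\M$. So we can prove (G) one place at a time.

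\para\label{Y}
Fix the types of $x_0,\dots,x_{f-1}$. Choose valuations $y_0,\dots,y_{f-1}$ of these types which are split by the standard basis of $L^{2n}$, and put $y_f=y_0$. Consider the tuples $g=(g_1,\dots,g_f)$ in $\GSp_{2n}(L)$ with multipliers $1,\dots,1,\gamma$ and with
\[ y_ig_i\ge y_{i-1}-e/2 . \]
These inequalities are lower bounds for the valuations of the matrix entries. They make sense over $F_v\otimes_{W(\F_q)}W(R)$ for any perfect $k$-algebra $R$, and so define a perfect scheme $\Y$. A point $g$ gives the chain
\[ \Phi=\tau g_f\cdots g_1,\qquad x_i=y_ig_i\cdots g_1, \]
and every chain of the given types arises in this way.

The corresponding modules can all be written on one lattice $M$, with fixed action and pairing. For $0\le i<f$, give $N^i$ the valuation $y_i+ie/2$ and $p^i$ times the standard form. Then $\Fr:N^{i-1}\to N^i$ has matrix $\sigma^i(g_i)$ for $1\le i\le f$. Here, for nonsplit $v$, the basis of $N^f$ is $\Pi$ times that of $N^0$. By Dieudonn\'e theory over perfect rings (Gabber; see \cite[Theorem A]{La}), $\Y$ carries a $p$-divisible group. Let $\Y_P$ be the locus with polygon $P$.

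Divide each $g_i$ on the right by a deep congruence subgroup of the stabilizer of $y_{i-1}$. The quotient of $\Y$ is the perfection of a scheme of finite type \cite{Zh,BS}, and the loci $\Y_P$ descend to it. The quotient map has sections over affine open sets, since the congruence subgroups are pro-unipotent. Closures and codimensions in $\Y$ are taken in this quotient, where (\ref{pure}) applies.

\begin{lemma}\label{alg}
Let $\mathfrak S=W[[t_1,\dots,t_r]]$ with $\sigma(t_j)=t_j^p$. Let $g$ be a tuple of matrices over $F_v\otimes_{W(\F_q)}\mathfrak S$ which satisfies the conditions defining $\Y$. Then the $p$-divisible group of $g(0)$ has a deformation over $k[[t_1,\dots,t_r]]$ whose module at each geometric point is given by the Teichm\"uller specialization of $g$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix of $\Fr$ on $M\otimes_W\mathfrak S$. The matrix $A'=pA^{-1}$ is integral, being adjoint to $A$ under a perfect pairing. The entries of $A$ are series in the $t_j^p$, so $p$ divides $dA$. A connection with matrix $C$ makes $\Fr$ horizontal if and only if
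\[ C=-(p^{-1}dA)A'+A\,(p^{-1}\sigma^*C)\,A'. \]
The operator $p^{-1}\sigma^*$ on $1$-forms is integral and raises the $t$-adic order, so there is a unique solution.

Let $\Theta$ be the curvature, or the covariant derivative of the pairing or of an element of the order. Then $\Theta$ is an $\mathfrak S[1/p]$-linear function of $\sigma^*\Theta$, so it vanishes by comparison of $t$-adic orders. Modulo $p$, the maps $\Fr$ and $\Ve$ exhibit the module as an extension of subquotients of Frobenius pull-backs. Hence the connection is topologically quasi-nilpotent. We have obtained a Dieudonn\'e crystal with action and pairing. It remains to apply de Jong's theorem \cite[Main Theorem 1]{dJ} that the Dieudonn\'e functor is an equivalence over $\operatorname{Spf}k[[t_1,\dots,t_r]]$.
\end{proof}

\begin{lemma}\label{lift}
If $g\in\Y(k)$ lies in the closure of $\Y_P$, then its $p$-divisible group has a deformation over $k[[t]]$ with generic polygon $P$.
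\end{lemma}

\begin{proof}
Let $R=\bigcup_sk[[t^{1/p^s}]]$ and $\Lambda_R=F_v\otimes_{W(\F_q)}W(R)$. Choosing a curve in the quotient of $\Y$ and lifting it, we find $g'\in\Y(R)$ with special point $g$ and generic point in $\Y_P$.

The element $g_i^{-1}g_i'\in\Sp_{2n}(\Lambda_R)$ defines an $R$-point of a Schubert variety in the affine flag variety, with generic point in the open cell. Since $R$ is a valuation ring, this point lifts to the Demazure resolution. So $g_i^{-1}g'_i$ is a product of $R$-points of standard parahoric subgroups. As $R$ is local and $\Sp_{2n}$ is simply connected, it is therefore a finite product of elements of root groups, with parameters in $\Lambda_R$.

The subring $\bigcup_sO_L[[t^{1/p^s}]][1/\pi]$, embedded by $t\mapsto[t]$, is $\pi$-adically dense in $\Lambda_R$. Replace each parameter by a sufficiently close element of this subring with the same value at $t=0$. This preserves the conditions defining $\Y$, the special point and the generic polygon. Now apply Lemma \ref{alg} with the variable $t^{1/p^s}$, for large $s$.
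\end{proof}

\section{Modules of $a$-number one}

\para\label{CH}
Take a basis $X_0,\dots,X_{n-1},Y_0,\dots,Y_{n-1}$ of $N^0$ with
\[ \la X_i,X_j\ra=\la Y_i,Y_j\ra=0,\qquad\la X_i,Y_j\ra=\pi^h\delta_{ij} \]
for some $h\in\Z$. For $a=(a_0,\dots,a_{n-1})\in L^n$, define a $\tau$-linear map $\Phi_a$ by
\begin{align*}
\Phi_aX_{j-1}&=X_j,&\Phi_aY_{j-1}&=\gamma(Y_j+a_jX_0)\qquad(0<j<n),\\
\Phi_aX_{n-1}&=Y_0+\textstyle\sum_ja_jX_j,&\Phi_aY_{n-1}&=-\gamma X_0.
\end{align*}
This is a form of Steinberg's cross-section; compare \cite{Ni} and \cite[Theorem 4.5]{Yu}. It has multiplier $\gamma$, and $\Phi_{a+a'}=T_{a'}\Phi_a$, where $T_{a'}$ is the symplectic map
\begin{equation}\label{T}
T_{a'}m=m+\pi^{-h}\Bigl(a'_0\la X_0,m\ra X_0+\sum_{j>0}a'_j\bigl(\la X_0,m\ra X_j+\la X_j,m\ra X_0\bigr)\Bigr).
\end{equation}
Write $\Psi=\gamma\Phi^{-1}$. For $\Phi=\Phi_a$ the vector $X_0$ is cyclic, and eliminating the $Y_j$ gives
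\[ \Bigl(\Phi^n+\Psi^n-a_0-\sum_{0<j<n}(a_j\Phi^j+\Psi^ja_j)\Bigr)X_0=0. \]
The Newton polygon of a cyclic isocrystal is that of the twisted polynomial which defines it (\cite[Section 14.4]{Ke}; cf.\ \cite{Oo1}). Hence, over any algebraically closed residue field,
\begin{equation}\label{hull}
\text{the polygon of $\Phi_a$ is the hull of the points }(j,\ j\kappa/2-\ord a_{n-j}),\quad1\le j\le n.
\end{equation}

Let $\mathcal A=\{a\in L^n:\ord a_{n-j}\ge-j\lambda\text{ for }1\le j\le n\}$. We call a chain \emph{standard} if $\Phi=\Phi_a$ in some basis as above, and $(\Phi_{a+a'};x_0,\dots,x_{f-1})$ is again a chain for every $a'\in\mathcal A$.

\begin{prop}\label{defo}
The $p$-divisible group of a standard chain with polygon $P_0$ has a deformation over $k[[t_z:z\in\Sigma\setminus\Sigma(P_0)]]$ with the following property. For every $P\ge P_0$ in $\PP$, the subscheme defined by $t_z=0$ for $z\notin\Sigma(P)$ has generic polygon $P$.
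\end{prop}

\begin{proof}
For $z=(j,y)\in\Sigma$, let $a^z$ be the vector with entry $\pi^{j\kappa/2-y}$ in place $n-j$ and zero elsewhere. It lies in $\mathcal A$ because $y\le jd/2$. Replace $a$ by $a+\sum t_z^qa^z$. In the coordinates of (\ref{Y}) this changes only $g_f$, whose entries become polynomials of degree at most one in the $t_z$. They satisfy the required bounds for all values $t_z\in O_L$, and hence coefficientwise. Apply Lemma \ref{alg} and \eqref{hull}.
\end{proof}

\begin{prop}\label{normal}
Let $M$ be a module with $a_v=1$ such that $\Fr$ and $\Ve$ are nilpotent on $\Mb$. After a shift of the grading, its chain is standard. If $v$ is nonsplit, then $n\equiv\omega\pmod2$.
\end{prop}

\begin{proof}
\emph{Step 1.} After a shift, some $X\in M^0$ spans $\Mb/(\Fr\Mb+\Ve\Mb)$. Then $\Fr\Mb$ is spanned by the $\Fr^jX$ with $j\ge1$. The isotropic subspaces $\Fr\Mb$ and $\Ve\Mb$ have equal dimension and span a hyperplane, so both have dimension $nf$. Thus $\Fr^{nf}X$ is non-zero in $\Mb$ and is killed by $\Fr$ and $\Ve$. It is then orthogonal to that hyperplane, so it pairs non-trivially with $X$. For nonsplit $v$, comparing degrees gives $n\equiv\omega\pmod2$.

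Put $\xi=x_0(X)=\omega/4$ and $\theta_j=\la X,\Phi^jX\ra$. Each of $\Phi$ and $\Psi$ lowers $x_0$ by at most $\lambda$. Together with the above, this gives
\begin{equation}\label{theta}
\ord\theta_j\ge2\xi-j\lambda\quad(j\ge0),\quad\text{with equality for $j=n$ and strict inequality for $j>n$.}
\end{equation}
Note also that $\la\Psi^lX,\Phi^jX\ra=\tau^{-l}(\theta_{j+l})$.

\emph{Step 2.} We arrange that $\theta_j=0$ for $0<j<n$. Suppose that $\ord\theta_j\ge2\xi-j\lambda+s$ for these $j$, where $s\ge0$. Consider the linear system
\[ \theta_j+\sum_{0<l<n}\tau^{-l}(\theta_{j+l})\,b_l=0\qquad(0<j<n). \]
By \eqref{theta}, the matrix $\bigl(\pi^{(j+l)\lambda-2\xi}\tau^{-l}(\theta_{j+l})\bigr)$ over $O_L[\sqrt\pi]$ is anti-triangular and invertible modulo the maximal ideal. So the system has a solution in $L$ with $\ord b_l\ge l\lambda+s$.

Put $X'=X+\sum b_l\Psi^lX$. Then $X'-X\in\Ve M$, so Step 1 applies to $X'$. Moreover $x_0(X'-X)\ge\xi+s$, and for $0<j<n$,
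\[ \la X',\Phi^jX'\ra=\la X',\Phi^j(X'-X)\ra=\gamma\sum_l\tau^j(b_l)\la X',\Phi^{j-1}\Psi^{l-1}X\ra . \]
Since $\kappa+2\lambda=d$, this has valuation at least $2\xi-j\lambda+s+d$. Iterating and passing to the limit gives the claim. Every unit of $O_L$ has the form $c\,\tau^n(c)$, so we may also rescale $X$ to get $\theta_n=\pi^h$, where $h=2\xi-n\lambda$.

\emph{Step 3.} Put $X_j=\Phi^jX$ for $0\le j<n$. The $X_j$ span an isotropic subspace, and so do $\Psi X,\dots,\Psi^nX$. The pairing between the two families is anti-triangular and invertible, so together they form a basis. Write
\[ \Phi^nX=\sum_{j=0}^{n-1}a_jX_j+\sum_{l=1}^n\Psi^l(c_lX),\qquad\text{and put}\quad Y_j=\sum_{l>j}\Psi^{l-j}(c_lX). \]
Then $Y_n=0$, the $Y_j$ are mutually orthogonal, and $\Phi Y_{j-1}=\gamma(Y_j+c_jX_0)$. The formula $\la X_i,Y_j\ra=\pi^h\delta_{ij}$ is clear if $i=0$ or $j=0$. It follows in general because $\la X_i,Y_j\ra=\tau\la X_{i-1},Y_{j-1}\ra$ for $0<i,j<n$. Setting $a_n=0$, we get for $1\le j\le n$
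\[ \gamma\pi^h\delta_{jn}=\la\Phi X_{n-1},\Phi Y_{j-1}\ra=\gamma\pi^h(a_j-c_j). \]
Hence $\Phi=\Phi_a$. Finally, $x_0(X_j)\ge\xi-j\lambda$, so \eqref{T} shows that $T_{a'}$ fixes $x_0$ for all $a'\in\mathcal A$. Thus $x_0\Phi_{a+a'}=x_f$, and the chain is standard.
\end{proof}

\begin{prop}\label{exist}
There is a standard chain with polygon $0$. It is balanced unless $v$ is even and $n$ is odd. It has $a_v\le1$ if $v$ is split or $n\equiv\omega\pmod 2$.
\end{prop}

\begin{proof}
Take $h=0$. For real $s$, let $w_s$ be the valuation split by the basis of (\ref{CH}) with
\[ w_s(X_j)=-w_s(Y_j)=(n/2-j)\lambda-s. \]
Then $w_0\Phi_0=w_{d/2}$. By \eqref{T}, $T_a$ fixes $w_0$ for $a\in\mathcal A$, so $w_0\Phi_a=w_{d/2}$ as well.

Take $s=0$ if $v$ is split or $n\equiv\omega\pmod 2$, and $s=1/4$ otherwise. For $0\le i<f$, put $x_i=w_{s+ie/2}$, which has values in $\Gamma-ie/2$. For $a\in\mathcal A$,
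\[ \|x_0\Phi_a-x_{f-1}\|\le\|w_s\Phi_a-w_0\Phi_a\|+\|w_{d/2}-w_{s+(d-e)/2}\|=s+(e/2-s)=e/2 . \]
So $(\Phi_0;x_0,\dots,x_{f-1})$ is standard, and its polygon is $0$ by \eqref{hull}. If $v$ and $n$ are even, the coordinates of each $x_i$ are alternately integral and non-integral, so the chain is balanced. If $s=0$, then \eqref{lead} shows that all the basis vectors $[\Fr^iX_j]$ and $[\Fr^iY_j]$ of $\Mb$, except $[X_0]$, lie in $\Fr\Mb+\Ve\Mb$.
\end{proof}

\section{Codimensions of the Newton strata}

\para\label{ball}
The valuations of a given type at distance at most $e/2$ from $x$ form a closed subvariety of a partial affine flag variety. We call it a \emph{ball}. It is a finite union of orbits of the stabilizer $K_x$. We recall two standard facts, for $x$ and $y$ in one apartment.
\begin{itemize}
\item The dimension of $K_xy$ is the number of affine roots $\chi$ with $\chi(x)\ge0>\chi(y)$.
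\item If $\chi(x)\ge0$ and $\chi(y)>0$, and $y'$ is the reflection of $y$ in the wall $\chi=0$, then $y$ lies in the closure of $K_xy'$.
\end{itemize}
The map $g\mapsto(x_1,\dots,x_f)$ makes $\Y$ a torsor, under a product of parahoric groups, over an iterated bundle of balls $\mathcal B$. Put $D=\dim\mathcal B$.

\begin{lemma}\label{irr}
If $v$ is even and the types are balanced, then $\Y$ is irreducible and $D=dn(n+1)/2$.
\end{lemma}

\begin{proof}
Call a pair of balanced valuations \emph{extreme} if their coordinates satisfy $\eta_j=\xi_j+e/2$ for $1\le j\le n$ in some common basis. By rescaling and permuting the basis, we see that the extreme pairs form one orbit under $\Sp_{2n}(L)$. For an extreme pair $(x,y)$ we have $\dim K_xy=en(n+1)/2$. It suffices to show that this orbit is dense in the ball.

Let $y$ be any point of the ball, and choose a common basis with $\eta_j\ge\xi_j$ for all $j>0$. We move $y$ inside the ball by reflections as in (\ref{ball}). If $\eta_j-\xi_j\le e/2-1$, reflect in the wall on which the $j$-th coordinate equals $\eta_j+1/2$. This adds $1$ to $\eta_j$. So we may assume that every difference $\eta_j-\xi_j$ is $e/2$ or $(e-1)/2$.

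Both $y$ and $x+(e/2,\dots,e/2)$ are balanced. Hence the indices with difference $(e-1)/2$ can be grouped in pairs $j,l$ with $\eta_j+\eta_l\notin\Z$. For such a pair, reflect in the wall on which the sum of the two coordinates equals $\eta_j+\eta_l+1/2$. This adds $1/2$ to both. We end with an extreme pair.
\end{proof}

\para
For a given $x_f$, let $\delta=\dim K_{x_0}x_f$, and let $\varphi$ be the dimension of the fibre of $\mathcal B$ over $x_f$. Let $E$ be the maximum of $2\varphi+\delta$. Let $\ell_0$ be the number of positive roots of the reductive quotient of $K_{x_0}$. Write $\lfloor y\rfloor_j$ for the largest element of $j\kappa/2+\Z$ not exceeding $y$, and put $S_0=\sum_{j=1}^n\lfloor jd/2\rfloor_j$.

\begin{lemma}\label{bound}
If $\mathcal B$ is equidimensional, then
\[ \codim\Y_P\ \ge\ c(P)+D-S_0-\tfrac12(E+n^2-\ell_0). \]
\end{lemma}

\begin{proof}
Let $K\subset\GSp_{2n}(L)$ be the parahoric subgroup of $x_0=y_0$, and let $I\subset K$ be a $\tau$-stable Iwahori subgroup. Normalize dimensions by $\dim I=0$. Let $[b]$ be the $\tau$-conjugacy class with slopes $\kappa/2\pm\nu_j$. For $w$ in the Iwahori--Weyl group, He \cite[Theorems 2.23 and 2.30]{He} gives
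\[ \dim(IwI\cap[b])=\dim X_w(b)+\la2\rho,\nu_b\ra\le\tfrac12\bigl(\ell(w)+\ell(\eta(w))-\defect b\bigr)+\la\rho,\nu_b\ra . \]
Here $X_w(b)$ is the affine Deligne--Lusztig variety, and $\eta(w)$ is an element of the finite Weyl group, so that $\ell(\eta(w))\le n^2$. By Kottwitz's formula for the defect \cite[Theorem 1.9.2]{Ko},
\[ \la\rho,\nu_b\ra-\tfrac12\defect b=\sum_{j=1}^n\lfloor P(j)\rfloor_j=S_0-c(P). \]

Let $C$ be the $K$-double coset of $g_f\cdots g_1$. It has dimension $\delta+\ell_0$, and this bounds $\ell(w)$ whenever $IwI\subset C$. So $C\cap[b]$ has codimension at least
\[ \tfrac12(\delta+\ell_0-n^2)-S_0+c(P) \]
in $C$. Fixing the multiplier does not change this codimension, because $\tau$-conjugation by $K$ permutes the possible multipliers transitively. The preimage of $C$ in $\Y$ has codimension $D-\varphi-\delta$, and the fibres of the product map over the points of $C$ with multiplier $\gamma$ are all isomorphic. Adding the two codimensions gives the lemma.
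\end{proof}

\begin{thm}\label{pos}
Assume one of the following:
\begin{itemize}
\item[\textup{(a)}] $v$ is split; or $v$ is even, $n=1$ and $f\le2$;
\item[\textup{(b)}] $v$ is odd, $n=1$ and $f\le2$;
\item[\textup{(c)}] $v$ is even, $n=2$, $f\le2$, and the module is balanced.
\end{itemize}
Then the $p$-divisible group of a module with polygon $P_0$ has, for every $P\ge P_0$ in $\PP$, a deformation over $k[[t]]$ with generic polygon $P$.
\end{thm}

\begin{proof}
We first show that $\mathcal B$ is equidimensional, with the following invariants:
\[
\begin{array}{c|cccc}
 &D&S_0&n^2-\ell_0&E\\ \hline
\text{(a)}&\kappa n(n+1)/2&D/2&0&\le D\\
\text{(b)}&d&(D-1)/2&1&\le D+1\\
\text{(c)}&3d&(D-1)/2&2&\le D
\end{array}
\]
The two middle columns are immediate once $D$ is known. So is the last column when $f=1$, since then $\varphi=0$.

\emph{Case} (a). All the $x_i$ are hyperspecial. The $i$-th ball is the Schubert variety in the affine Grassmannian for $e_i$ times the minuscule coweight, where $e_i\in\{e,e-1\}$ is determined by the types. If $v$ is split, every $e_i$ equals $e$. If $v$ is even, then $\sum e_i\equiv\kappa\pmod2$, because the values of $x_f$ are those of $x_0$ shifted by $\kappa/2$. As $f\le2$, this forces $\sum e_i=d-1$. So $\sum e_i=\kappa$ in both situations, which gives $D$. The inequality $E\le D$ is the semismallness of convolution \cite[Section 2]{Zh}.

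\emph{Case} (b). The $x_i$ are midpoints of edges of a tree, and a ball consists of the edges at gallery distance at most $e$ from a given one. It has two components, both of dimension $e$. Let $f=2$. Then $\delta$ is the gallery distance from $x_0$ to $x_2$. Suppose that $x_1$ is the $j$-th edge of a path leaving the segment spanned by these two edges, with $j=0$ if it lies on the segment. Such edges form a family of dimension $j$, and their distances to $x_0$ and $x_2$ add up to at least $\delta+2j-1$. Hence $2\varphi+\delta\le2e+1$.

\emph{Case} (c). Lemma \ref{irr} gives irreducibility and $D$. Let $f=2$. Choose a basis $\varepsilon_1,\varepsilon_2,\varepsilon_{-2},\varepsilon_{-1}$ splitting $x_0$ and $x_2$, with coordinates $\xi_i$ and $\xi_i'$. Put $\delta_i=|\xi_i-\xi'_i|$, and number the basis so that $\delta_1\le\delta_2$. On a balanced point, the long roots take values in $\Z$ and the short roots take values in $\frac12+\Z$. So (\ref{ball}) gives $\delta=2\delta_1+4\delta_2$.

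By the Iwasawa decomposition, $x_1$ is split by a basis $(u\varepsilon_j)$, where $u=(u_{ij})$ is symplectic and upper unipotent. Let $\zeta_j$ be its coordinates, and put
\[ o_{ij}=\zeta_j-\zeta_i-\ord u_{ij},\qquad A_i=e/2+\min(\xi_i,\xi'_i)-\zeta_i\ \in\tfrac12\Z. \]
The conditions $x_0,x_2\ge x_1-e/2$ say that $o_{ij}\le A_i$ for all $i,j$. The diagonal entries give $A_i\ge0$, and we have $A_i+A_{-i}=e-\delta_i$. In particular only finitely many $\zeta$ occur, and we fix one.

The entries $u_{1,-1}$, $u_{2,-2}$, $u_{2,-1}$, $u_{-2,-1}$ are coordinates on the unipotent group. The stabilizer of the point $\zeta$ is given by $o_{ij}\le0$ for these four entries. The numbers $o_{ij}$ lie in $\Z$ for the first two, and in $\frac12+\Z$ for the last two. Counting their allowed positive values, we find that this part of the fibre has dimension at most
\begin{align*}
\lfloor A_1\rfloor+\lfloor A_2\rfloor+\lfloor A_2+\tfrac12\rfloor+\lfloor A_{-2}+\tfrac12\rfloor
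&\le A_1+2A_2+2A_{-2}\\
&\le(e-\delta_1)+2(e-\delta_2)=3e-\delta/2.
\end{align*}
Hence $E\le6e=D$, and the table is proved.

Lemma \ref{bound} now gives $\codim\Y_P\ge c(P)-1/2$ in all three cases. Since codimensions are integers,
\begin{equation}\label{ge}
\codim\Y_P\ge c(P)\qquad\text{for all }P\in\PP.
\end{equation}

Let $g\in\Y(k)$ have polygon $P_0\le P$. We show by induction on $c(P)$ that $g$ lies on an irreducible closed set of codimension $c(P)$ with generic polygon $P$. If $c(P)=0$, any irreducible component through $g$ will do, by \eqref{ge}. Otherwise Lemma \ref{comb} gives $P'\in\PP$ and a vertex $z$ of $P'$ with $\Sigma(P')=\Sigma(P)\sqcup\{z\}$. Let $Z'$ be a set as required for $P'$. The locus in $Z'$ where the polygon is at most $P$ is the locus where $z$ is lost. It contains $g$, and it has pure codimension one by (\ref{pure}). A component of it through $g$ has codimension $c(P)$, so its generic polygon is $P$ by \eqref{ge}. This completes the induction, and Lemma \ref{lift} gives the deformation.
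\end{proof}

\section{Construction of large strata}

In (\ref{block})--(\ref{ex}) the place $v$ is nonsplit. For an odd integer $s$ with $1\le s\le f$, put
\[ I_s=\{j(f+1):0\le j<s\}\subset\Z/2f. \]
The elements of $I_s$ are distinct modulo $f$.

\begin{lemma}\label{block}
Suppose that $\Fr\Mb^{i-1}\subset\Ve\Mb^{i+1}$ for all $i\in I_s$. Then $\nu_1\le(d-s)/2$, and consequently $c(P)\ge\sum_{j=1}^n\lfloor js/2\rfloor$.
\end{lemma}

\begin{proof}
The graded lattice $Q=\Fr M+\Pi M$ is stable under $\Fr$. For $i\in I_s$ we have $Q^i\subset\Ve M+\Pi M$, and so
\[ \Fr Q^i\subset pM+\Pi\Fr M\subset\Pi Q. \]
Thus $\Pi^{-1}\Fr$ maps $Q^i$ into $Q^{i+f+1}$. It follows that
\[ \Phi Q^0=\Pi^{s-1}\Fr^{f-s}(\Pi^{-1}\Fr)^sQ^0\subset\pi^{(s-1)/2}Q^0, \]
whence $\kappa/2-\nu_1\ge(s-1)/2$. Exactly $\lfloor js/2\rfloor$ points $(j,y)$ of $\Sigma$ have $y>j(d-s)/2$.
\end{proof}

The next proof uses Corollary \ref{D}, which is deduced in (\ref{end}) from Section 4 alone.

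\begin{thm}\label{neg}
\textup{(1)} If $n\ge2$ or $f\ge3$, there is a non-empty open subset of $\M$ on which $c(P_v)>0$. If $v$ is odd and $\Md\ne\emptyset$, it can be chosen in $\Md$.

\textup{(2)} Let $v$ be even, $\Md\ne\emptyset$ and $n=2r$. If $r\ge2$ or $f\ge3$, then \textup{(G)} fails at some point of $\Md$.
\end{thm}

\begin{proof}
We work on the perfection of an \'etale chart of $\M$. There the $\Mb^i$ have locally constant dimension and form vector bundles. By Corollary \ref{D} and Proposition \ref{exist}, a locus defined by a condition at $v$ is non-empty as soon as one module satisfies the condition.

(1) Take $s=1$ if $n\ge2$, and $s=3$ otherwise. By Lemma \ref{block}, it suffices to find a non-empty open set on which $\Fr\Mb^{i-1}=0$ for all $i\in I_s$.

Let $v$ be odd. Take the open set on which $\Fr:\Mb^{i+f-1}\to\Mb^{i+f}$ is bijective for all $i\in I_s$. There $\Fr\Mb^{i-1}=0$, because $\Fr\Mb$ is isotropic and $\Mb^i$ is dual to $\Mb^{i+f}$. To find a module in this set, choose $x_0,\dots,x_f$ successively. Each $x_j$ has a splitting basis with $\xi_1=\dots=\xi_n=1/4$. Define $x_{j+1}$ by adding $e/2$ to all these coordinates, or by subtracting $e/2$ from all of them. By \eqref{lead}, the choice of sign makes $\Fr$ bijective on whichever of $\Mb^j$ and $\Mb^{j+f}$ we wish. All self-dual valuations with values in $\Gamma$ have the same type, so there is a $\Phi$ with $x_0\Phi=x_f$.

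Let $v$ be even. Take the open set on which $\Mb^i=0$ for all $i\in I_s$. If $n=1$, the $x_i$ are vertices of a tree, and every vertex has vertices of both types within distance $1/2$. So the types of $x_0,\dots,x_{f-1}$, and with them $r_0,\dots,r_{f-1}\in\{0,1\}$, can be prescribed freely. This gives a module as required. For general $n$, take the sum of $n$ copies.

(2) Take $s=1$ if $r\ge2$, and $s=3$ otherwise. Consider the open subset of $\Md$ on which $\Fr\Mb^{i-1}$ and $\Ve\Mb^{i+1}$ have the maximal rank $r$ for all $i$. There they are Lagrangian subbundles of $\Mb^i$. Let $Z$ be the locus in this open set where they coincide for all $i\in I_s$. Near a point of $Z$, one Lagrangian is the graph of a symmetric $r\times r$ matrix over the other. So every component of $Z$ has codimension at most $sr(r+1)/2$.

To see that $Z\ne\emptyset$, take an extreme pair $(x_0,x_1)$, as in the proof of Lemma \ref{irr}, and put $x_{i+2}=x_i$. Since extreme pairs form one orbit, there is a $\Phi$ with $(x_0\Phi,x_1\Phi)=(x_f,x_{f+1})$. The resulting module is balanced and satisfies $\Fr^2M=pM$, that is, $\Fr M=\Ve M$. The ranks are maximal by \eqref{lead}.

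If (G) held on $\Md$, Proposition \ref{codim} and Lemma \ref{block} would give
\[ sr(r+1)/2\ \ge\ \sum_{j=1}^{2r}\lfloor js/2\rfloor. \]
For $s=1$ this reads $r(r+1)/2\ge r^2$, which is false for $r\ge2$. For $s=3$ and $r=1$ it reads $3\ge4$.
\end{proof}

\para\label{ex}\textbf{Example.}
Let $F=\Q$ and let $B$ be ramified at $p$. If $p$ is an odd place, the open set in Theorem \ref{neg}(1) has $\nu_1=0$. So for every $n$ there are irreducible components of $\M$ which are entirely supersingular.

If $p$ is an even place and $n=4$, the admissible sequences $(\nu_j)$ are totally ordered:
\[ (0,0,0,0),\quad(\tfrac14,\tfrac14,\tfrac14,\tfrac14),\quad(\tfrac13,\tfrac13,\tfrac13,0),\quad(\tfrac12,\tfrac12,0,0),\quad(\tfrac12,\tfrac12,\tfrac12,\tfrac12). \]
All five occur in $\Md$, and the ordinary one is dense. The supersingular locus has codimension $4$ along its non-empty intersection with $U$. It also has a component of codimension at most $3$.

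\para\label{end}
It remains to deduce the statements of the introduction. We use two results of Yu which hold for every $p$ \cite[Theorem 1.1]{Yu}. A quasi-polarized $p$-divisible $O_B\otimes\Z_p$-group with components of the correct heights comes from a polarized abelian $O_B$-variety if it is supersingular. It also does so if its Newton polygon comes from one.

\emph{Theorem \ref{C} and Corollary \ref{D}.} The modules of Proposition \ref{exist} are supersingular, so they are realized by a point $u_0\in\M(k)$. This point lies in $\Md$ unless $n$ is odd and there is an even place, in which case $\Md=\emptyset$ by (\ref{bar}). Deform $u_0$ by Proposition \ref{defo} at all places, using independent variables. Let $V_\beta$ be the closure of the image of the coordinate subscheme attached to $\beta$. This proves the theorem, and the corollary follows from Yu's second result.

\emph{Theorem \ref{A}.} The conditions are sufficient by Theorem \ref{pos} and Proposition \ref{codim}. They are necessary by Theorem \ref{neg}, since (G) fails at every point of an open set which misses the lowest stratum.

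\emph{Theorem \ref{B}.} (1) It suffices to treat $k$-points. At each place, $M$ is the orthogonal sum of an ordinary module and a local-local module $M'$, with $n'$ in place of $n$. If $n'=0$, the polygon is already maximal. Otherwise $M'$ is standard by Proposition \ref{normal}. Any element of $\PP$ above the polygon of $M$ begins with $n-n'$ slopes equal to $d/2$. Its remaining part belongs to the set $\PP$ for $n'$ and lies above the polygon of $M'$. Deform $M'$ by Proposition \ref{defo}, and keep the ordinary part constant.

(2) If the parities agree, then $u_0\in U$, so the open set $U$ contains the generic point of every $V_\beta$. If they do not, then $U$ has no supersingular point, by Proposition \ref{normal}.

(3) The condition is necessary by Theorem \ref{neg}(1). Assume that it holds. At an even place, the balanced scheme $\Y$ is irreducible by Lemma \ref{irr}. It contains points with the maximal polygon, by Proposition \ref{exist} and \eqref{hull}. So Lemma \ref{lift} deforms every balanced module to the maximal polygon. Theorem \ref{pos} does the same at the other places. Hence the lowest stratum is open and dense in $\Md$, and (G) holds on it trivially. Every nonsplit place now has the parity of $n$, so $u_0\in U\cap\Md$. The union of the lowest stratum of $\Md$ with $U\cap\Md$ is therefore a subset as required. \qed

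\begin{thebibliography}{99}\small

\bibitem{BS} B.~Bhatt and P.~Scholze, Projectivity of the Witt vector affine Grassmannian. \emph{Invent. Math.} 209 (2017).

\bibitem{BT} F.~Bruhat and J.~Tits, Sch\'emas en groupes et immeubles des groupes classiques sur un corps local II. \emph{Bull. Soc. Math. France} 115 (1987).

\bibitem{Ha} P.~Hamacher, The geometry of Newton strata in the reduction modulo $p$ of Shimura varieties of PEL type. \emph{Duke Math. J.} 164 (2015).

\bibitem{He} X.~He, Hecke algebras and $p$-adic groups. \emph{Current Developments in Mathematics 2015}; arXiv:1511.01386.

\bibitem{HN} X.~He and S.~Nie, On the $\mu$-ordinary locus of a Shimura variety. arXiv:1705.08846.

\bibitem{HR} X.~He and M.~Rapoport, Stratifications in the reduction of Shimura varieties. \emph{Manuscripta Math.} 152 (2017); arXiv:1509.07752.

\bibitem{Il} L.~Illusie, D\'eformations de groupes de Barsotti--Tate. \emph{Ast\'erisque} 127 (1985).

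\bibitem{dJ} A.~J.~de Jong, Crystalline Dieudonn\'e module theory via formal and rigid geometry. \emph{Publ. Math. IH\'ES} 82 (1995).

\bibitem{Ke} K.~Kedlaya, \emph{$p$-adic differential equations}. Cambridge Univ. Press, 2010.

\bibitem{Ko} R.~Kottwitz, Dimensions of Newton strata in the adjoint quotient of reductive groups. \emph{Pure Appl. Math. Q.} 2 (2006).

\bibitem{La} E.~Lau, Relations between Dieudonn\'e displays and crystalline Dieudonn\'e theory. \emph{Algebra Number Theory} 8 (2014).

\bibitem{MV} E.~Mili\'cevi\'c and E.~Viehmann, Generic Newton points and the Newton poset in Iwahori double cosets. \emph{Forum Math. Sigma} 8 (2020).

\bibitem{Ni} S.~Nie, Steinberg's cross-section of Newton strata. arXiv:2307.12521.

\bibitem{Ok} Y.~Oki, On supersingular loci of Shimura varieties for quaternionic unitary groups of degree 2. arXiv:1907.07026.

\bibitem{Oo1} F.~Oort, Newton polygons and formal groups: conjectures by Manin and Grothendieck. \emph{Ann. of Math.} 152 (2000).

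\bibitem{Oo2} F.~Oort, Newton polygon strata in the moduli space of abelian varieties. \emph{Moduli of abelian varieties}, Progr. Math. 195, 2001.

\bibitem{Ra} M.~Rapoport, A guide to the reduction modulo $p$ of Shimura varieties. \emph{Ast\'erisque} 298 (2005).

\bibitem{TXY} Y.~Terakado, J.~Xue and C.-F.~Yu, On the supersingular locus of Shimura varieties for quaternionic unitary groups. arXiv:2311.18354.

\bibitem{Vi} E.~Viehmann, On the geometry of the Newton stratification. arXiv:1511.03156.

\bibitem{Wa} H.~Wang, On the Bruhat--Tits stratification of a quaternionic unitary Shimura variety. arXiv:1907.05999.

\bibitem{Ya} Y.~Yang, An improvement of de Jong--Oort's purity theorem. \emph{M\"unster J. Math.} 4 (2011).

\bibitem{Yu} C.-F.~Yu, On the slope stratification of certain Shimura varieties. \emph{Math. Z.} 251 (2005); arXiv:math/0411373.

\bibitem{Zh} X.~Zhu, Affine Grassmannians and the geometric Satake in mixed characteristic. \emph{Ann. of Math.} 185 (2017).

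\end{thebibliography}
\end{document}
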